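\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.0in]{geometry}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\hcost}{\widehat{\mathrm{cost}}}
\newcommand{\hc}{\hat c}
\newcommand{\eps}{\epsilon}

\begin{document}
\title{The Optimal Approximation Ratio for the Hard Capacitated $k$-median Problem with Constant Capacity Violation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The hard capacitated $k$-median problem asks for at most $k$ distinct centers and a cheapest assignment of clients to them that respects their capacities. For uniform capacities, Shanfei Li obtained ratio $6+10\alpha$ with capacity violation $2+\frac2\alpha$, $\alpha\ge4$.

We give two reductions to the uncapacitated problem. A $\rho$-approximation for that problem yields ratio $2\rho+1+2\ln2$ for uniform capacities with violation $2$. It also yields ratio $\rho+\eps$ with violation $O(\eps^{-5})$, and for unit demands this holds even with non-uniform capacities. For unit demands the resulting ratios are $5.86$ and $1+\frac2e+\eps$. The constant $1+\frac2e$ cannot be lowered, whatever the violation, unless $\mathrm P=\mathrm{NP}$. We also show that for uniform capacities the natural LP has bounded integrality gap at violation exactly $2$.
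\end{abstract}

\section{Introduction}
An instance of the capacitated $k$-median problem (CKM) consists of facilities $F$, clients $D$, a metric $c$ on $F\cup D$ in which points may coincide, and an integer $k\le|F|$. Client $j$ has a demand $d_j>0$ and facility $i$ has a capacity $M_i>0$. A solution opens at most $k$ facilities as \emph{centers} and sends all demand to them, at cost $c_{ij}$ per unit. The \emph{load} of center $i$, that is, the demand it receives, may not exceed $M_i$. Capacities are \emph{hard}, so a facility can be opened only once, and demands are \emph{splittable}. The capacities are \emph{uniform} if $M_i=M$ for all $i$. By \emph{unit demands} we mean that all $d_j=1$ and the capacities are integers; splitting is then immaterial, by flow integrality.

CKM is the following mixed integer program.
\begin{alignat*}{2}
\min\quad&\sum_{i\in F,\,j\in D}d_jc_{ij}x_{ij}\\
\text{subject to:}\quad&\sum_{i\in F}x_{ij}=1,\ \forall j\in D;\qquad&&\sum_{j\in D}d_jx_{ij}\le M_iy_i,\ \forall i\in F;\\
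&\sum_{i\in F}y_i\le k;&&0\le x_{ij}\le y_i,\quad y_i\in\{0,1\},\ \forall i\in F,\ j\in D.
\end{alignat*}
We assume that it is feasible. Its optimum is $\OPT$, and the optimum of its LP-relaxation is $C_{LP}$. An algorithm has \emph{ratio} $r$ and \emph{violation} $\beta$ if it opens at most $k$ centers, gives each center $i$ a load of at most $\beta M_i$, and pays at most $r\cdot\OPT$.

For nonempty $X\subseteq F$ let $\cost(X)=\sum_jd_j\,c(j,X)$, where $c(j,X)=\min_{i\in X}c_{ij}$. The uncapacitated problem is to minimize $\cost(X)$ subject to $|X|\le k$. Throughout, $\rho$ is the ratio of a polynomial-time algorithm for that problem, in general metrics and with the given demands.

\subsection{Related Work and Our Results}
For the uncapacitated problem, local search gives $\rho=3+\eps$ with arbitrary demands \cite{Arya}. For unit demands, Cohen-Addad et al.\ \cite{CGLSS} obtained $2+\eps$. A recent preprint of OpenAI \cite{OpenAI} gives, for every fixed $\eps>0$, a deterministic polynomial-time algorithm with $\rho=1+\frac2e+\eps$. Every ratio below $1+\frac2e$ is NP-hard to achieve (\cite{JMS}; see also \cite[Section~1]{OpenAI}).

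The ratios known for CKM are much larger. Without violation, the best published polynomial-time ratio is $O(\log k)$ \cite{Adamczyk}. For uniform capacities, when every client location is also a facility, Charikar et al.\ \cite{CGTS} obtained ratio $16$ with violation $3$. They also showed that the LP has unbounded integrality gap for every violation below $2$. Improving on Byrka et al.\ \cite{BFRS}, Shanfei Li \cite{Li14} obtained ratio $6+10\alpha$ with violation $2+\frac2\alpha$, $\alpha\ge4$, in the same model, and ratio $13+20\alpha$ for general $F$ and $D$. Stronger relaxations later reduced the violation to $1+\eps$. The ratio is then $O(\eps^{-2})$ for uniform capacities \cite{BRU} and $O(\eps^{-5})$ for non-uniform ones \cite{DemirciLi}. Dai and Li \cite{DaiLi} recently gave a simpler and faster algorithm with ratio $O(\eps^{-6})$. These three results aim at a small violation and leave the constant in the ratio unspecified.

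We prove three results, all for general $F$ and $D$.
\begin{enumerate}
\item For uniform capacities and every integer $\beta\ge2$, we obtain ratio $2\rho+1+2\ln\frac\beta{\beta-1}$ with violation $\beta$ (Theorem~\ref{thm:two}).
\item We obtain ratio $\rho+\eps$ with violation $O(\eps^{-5})$. This holds for uniform capacities with arbitrary demands, and for arbitrary capacities with unit demands (Theorem~\ref{thm:opt}). Hence, for unit demands, the approximation threshold of CKM under constant violation is exactly $1+\frac2e$ (Corollary~\ref{cor}).
\item The ratios above are measured against $\OPT$, whereas the analysis of \cite{Li14} is against $C_{LP}$. For uniform capacities we also round the LP to a solution of cost at most $41\,C_{LP}$ with violation $2$ (Theorem~\ref{thm:lp} in the Appendix). So $2$ is the least violation at which the gap is bounded.
\end{enumerate}
The table compares the first two results with the earlier explicit ratios.
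\begin{center}
\begin{tabular}{l|c|c|c|c|c}
violation&2&2.1&2.5&3&$O(\eps^{-5})$\\\hline
ratio in \cite{Li14,CGTS}&--&206&46&16&16\\\hline
this paper, arbitrary demands, using \cite{Arya}&8.39&8.39&8.39&7.82&$3+\eps$\\\hline
this paper, unit demands, using \cite{OpenAI}&5.86&5.86&5.86&5.29&$1+\frac2e+\eps$
\end{tabular}
\end{center}
We do not obtain ratio $1+\frac2e+\eps$ with a violation independent of $\eps$, and we leave this open. The lower bound $1+\frac2e$ concerns general $F$ and $D$; we do not claim it when every client location is a facility.

\subsection{The Main Ideas Behind Our Algorithms}
The first algorithm starts with too many centers, as in Aardal et al.\ \cite{Aardal}, and deletes them greedily. Greedy deletion was analyzed for the uncapacitated problem by Chrobak, Kenyon and Young \cite{CKY}. Cheng, Mo and Ding \cite{CMD} use it for hard capacities with $(1+\eps)k$ centers, along with a projection lemma of Shi Li \cite[Theorem~1.2]{Li15}. With $k+t$ centers open, projection bounds the cheapest deletion by $2\OPT/t$. Deleting all the way down to $k$ therefore costs a harmonic sum.

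Our observation is that the starting solution has at least as many \emph{full} centers as surplus centers. We require these $h$ centers to stay full. Each does the work of $\beta$ optimal centers, which improves the bound to $2\OPT/((\beta-1)h+t)$. The sum over $t\le h$ is then a constant times $\OPT$.

The second algorithm cannot afford to repair an overloaded center afterwards, because that center may have no substitute nearby. So before solving the uncapacitated problem we set aside \emph{reserve} centers and reserve a large block of demand at each. We continue until no other facility is noticeably better for a large block of reserved demand. Overflow can then go to the reserves at almost no loss.

The budget does not allow reserves for all clients. We therefore choose them in order of a value that measures the cost of saving one center by sending its clients to the reserve, and we stop at some value $\mu$. Clients that the uncapacitated solution serves at a value of at least $\mu$ get a center of their own, which saves $\mu$ per added center. If that opens too many centers, the reserves let us close equally many others at a cost of about $\mu$ each.

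\section{An Improved Approximation Algorithm with Violation 2}\label{sec:two}
In this section the capacities are uniform and $\beta\ge2$ is an integer. There are two steps.

Step 1. We open at most $k+h$ centers, of which $h$ have load exactly $\beta M$.

Step 2. We keep these $h$ centers full and greedily delete others until at most $k$ centers remain.

\smallskip
We view assignments as flows between points of the metric. A flow can be reversed at the same cost. If a second flow starts with the amounts that a first flow delivers, the two can be \emph{composed}. By the triangle inequality, the composition costs at most the sum of their costs. The first claim of the next lemma is standard; see \cite{Aardal,Li15}.

\begin{lemma}\label{lem:vertex}
Consider a feasible transportation problem with at most $k$ sources and with sinks of capacity $b$, some of which are required to be full. In polynomial time we can find an optimal flow in which each connected component of the support contains at most one sink that is not full. If $q$ is a positive integer, every supply is at most $b/q$, and this flow has $h$ full sinks, then it uses at most $k-(q-1)h$ sinks.
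\end{lemma}
\begin{proof}
Take an optimal vertex of the flow polytope. Suppose that a path in the support joins two sinks that are not full. We can alternately add and subtract a small amount along the path, starting with either sign, and remain feasible. This is impossible at a vertex.

Let a component have $a$ sources, $p$ full sinks and $p'\in\{0,1\}$ other sinks. Then $ab/q\ge pb$, and the inequality is strict if $p'=1$. As $q$ is an integer, $a\ge qp+p'$. So the component has $p+p'\le a-(q-1)p$ sinks. Now sum over the components.
\end{proof}

\subsection{Step 1: Opening at Most $k+h$ Centers}
Compute $S\subseteq F$ with $|S|\le k$ and $\cost(S)\le\rho\,\OPT$, and move each demand to its nearest point of $S$. Use Lemma~\ref{lem:vertex} to send these amounts from $S$ to $F$, where every facility has capacity $\beta M$. Let $Y_0$ be the set of facilities used, let $H\subseteq Y_0$ be the set of full ones, and let $h=|H|$.

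For $H\subseteq Y\subseteq Y_0$, let $f(Y)$ be the minimum cost of assigning the clients to $Y$ so that all loads are at most $\beta M$ and \emph{all loads in $H$ equal $\beta M$}. Set $f(Y)=\infty$ if there is no such assignment. This is a transportation problem, so $f$ can be evaluated in polynomial time.

\begin{lemma}\label{lem:start}
$|Y_0|\le k+h$ and $f(Y_0)\le(2\rho+1)\OPT$.
\end{lemma}
\begin{proof}
The support has at most $k$ components, so $|Y_0\setminus H|\le k$. Going from $S$ back to the clients and on to an optimal solution is a feasible flow of cost at most $\cost(S)+\OPT$. The computed flow is no more expensive. Composing the move to $S$ with it gives $f(Y_0)\le2\,\cost(S)+\OPT$.
\end{proof}

\subsection{Step 2: Deleting the Surplus Centers}
Set $Y:=Y_0$. While $|Y|>k$, delete from $Y$ a center $i\notin H$ that minimizes $f(Y\setminus\{i\})$.

\begin{lemma}\label{lem:project}
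If $f(Y)<\infty$, there is a set $Y'$ with $H\subseteq Y'\subseteq Y$, $|Y'|\le k-(\beta-1)h$ and $f(Y')\le f(Y)+2\OPT$.
\end{lemma}
\begin{proof}
Let $O$ be the centers of an optimal solution. Reverse its assignment and compose it with an assignment attaining $f(Y)$. This is a flow from $O$ to $Y$ of cost at most $\OPT+f(Y)$. It fills $H$, and its supplies are at most $M$. Apply Lemma~\ref{lem:vertex} with $b=\beta M$ and $q=\beta$, requiring $H$ to be full. The resulting flow is no more expensive and uses a set $Y'\supseteq H$ of at most $k-(\beta-1)h$ sinks. Composing the optimal assignment with this flow gives the bound on $f(Y')$.
\end{proof}

The next lemma is the usual supermodularity of transportation costs. We check that it survives the requirement on $H$.

\begin{lemma}\label{lem:super}
If $H\subseteq Y'\subseteq Y$ and $f(Y')<\infty$, then
$\sum_{i\in Y\setminus Y'}\bigl(f(Y\setminus\{i\})-f(Y)\bigr)\le f(Y')-f(Y)$.
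\end{lemma}
\begin{proof}
Let the flows $g$ and $g'$ attain $f(Y)$ and $f(Y')$. Orient the difference from $i$ to $j$ where $g'_{ij}<g_{ij}$, and from $j$ to $i$ where $g'_{ij}>g_{ij}$. Decompose it into cycles and into paths that lead from a center whose load falls to a center whose load rises.

If we apply any subfamily of these pieces to $g$, every entry and every load lies between its values in $g$ and $g'$. The result is therefore feasible for $f(Y)$. Since $g$ is optimal, every piece has nonnegative cost. For $i\in Y\setminus Y'$, applying just the paths that start at $i$ empties $i$, so these paths cost at least $f(Y\setminus\{i\})-f(Y)$. These families of paths are disjoint, and all pieces together cost $f(Y')-f(Y)$.
\end{proof}

\begin{lemma}\label{lem:greedy}
Step 2 increases $f$ by at most $2\ln\bigl(\frac\beta{\beta-1}\bigr)\OPT$.
\end{lemma}
\begin{proof}
If $h=0$, nothing is deleted. Otherwise consider an iteration with $|Y|=k+t$, where $1\le t\le h$. The set $Y'$ of Lemma~\ref{lem:project} satisfies $|Y\setminus Y'|\ge(\beta-1)h+t$. By Lemma~\ref{lem:super}, some deletion costs at most $2\OPT/((\beta-1)h+t)$. Finally,
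\[
\sum_{t=1}^h\frac1{(\beta-1)h+t}\le\int_{(\beta-1)h}^{\beta h}\frac{dz}z=\ln\frac\beta{\beta-1}.\qedhere
\]
\end{proof}

\section{An Algorithm with the Optimal Ratio}\label{sec:opt}
In this section the capacities are uniform or the demands are unit. Fix $\eps\le\frac1{1000}$ with $1/\eps$ a positive integer, and put
\[
B=22\,\eps^{-5}.
\]
We may assume $\rho\le4$ by \cite{Arya}, and $k\ge2$ since $k=1$ is solved by enumeration. The algorithm has six steps.

Step 1. We compute a reference solution and derive from it a price $\lambda$ for one center.

Step 2. We add a surcharge to facilities that have too much demand very close to them.

Step 3. We choose a small set $U$ of reserve centers.

Step 4. We solve an uncapacitated instance on $F\setminus U$.

Step 5. We reassign demand so that every center $i$ has load $O(B)M_i$.

Step 6. If more than $k$ centers are open, we close some of them.

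\smallskip
Write $d(J)=\sum_{j\in J}d_j$. Whenever convenient, we split a client into co-located clients that share its demand. Thus every assignment is a map from clients to facilities, and a set of demand at least $a$ has a subset of demand exactly $a$. The algorithm makes only polynomially many splits.

\subsection{Step 1: The Price of a Center}
Compute a solution with at most $k$ centers, violation $2$ and cost $O(\OPT)$. For uniform capacities, use Section~\ref{sec:two}. For unit demands, take $\eta=1$ in \cite[Theorem~1.2]{DaiLi}. That theorem finds in polynomial time, for hard capacities and any constant $\eta>0$, a solution with at most $k$ centers, loads at most $\lceil(1+\eta)M_i\rceil$ and cost $O(\eta^{-6})\OPT$. If our solution has cost $0$, return it.

Let $\sigma$ be its assignment. Let $T$ be its set of centers with positive load; we call them \emph{sites}. Put $t_j=c_{\sigma(j)j}$. For a site $s$ define
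\[
L_s=d(\sigma^{-1}(s))\le2M_s,\qquad\bar t_s=\frac1{L_s}\sum_{j\in\sigma^{-1}(s)}d_jt_j,\qquad n_s=c(s,T\setminus\{s\}),
\]
with $n_s=\infty$ if $|T|=1$. The open balls $V_s=\{v:c_{sv}<n_s/2\}$ are pairwise disjoint.

We assume that we know a number $G$ with
\begin{equation}\label{eq:G}
\max\Bigl\{\OPT,\ \sum_jd_jt_j\Bigr\}\le G=O(\OPT).
\end{equation}
To arrange this, we start from $\sum_jd_jt_j$ and double until we pass $d(D)\max_{i,j}c_{ij}$. We run the remaining steps for each of these polynomially many values. We return the cheapest output that has at most $k$ centers and violation at most $4B+2$.

List the numbers $L_sn_s$, $s\in T$, together with $k-|T|$ zeros, as $w_1\le\dots\le w_k$. Define
\[
\lambda=\min_{1\le r\le k}\max\{w_r,\,G/r\},\qquad m=G/\lambda.
\]
Then $0<\lambda<\infty$, and $m$ need not be an integer. Call a site \emph{separated} if $L_sn_s\ge\lambda$. We have the following properties.

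\smallskip
[\textbf{1a}]. At least $m$ entries of the list are at most $\lambda$.

[\textbf{1b}]. At most $m$ entries are smaller than $\lambda$. So at least $k-m$ sites are separated, and at most $m$ are not.

\smallskip\noindent
For \textbf{1a}, the minimizing $r$ has $w_r\le\lambda$ and $r\ge m$. For \textbf{1b}, $w_r<\lambda$ forces $G/r\ge\lambda$.

\begin{lemma}\label{lem:stable}
Every nonempty $X\subseteq F$ satisfies $|X|\ge k-3m-2\,\cost(X)/\lambda$.
\end{lemma}
\begin{proof}
If $s$ is separated and $X\cap V_s=\emptyset$, then
$\sum_{j\in\sigma^{-1}(s)}d_j(t_j+c(j,X))\ge L_s\,c(s,X)\ge\lambda/2$.
So there are at most $2(G+\cost(X))/\lambda$ such sites. The balls of the other separated sites contain distinct points of $X$. Now use \textbf{1b}.
\end{proof}

\begin{remark}\label{rem:half}
Let $Z\subseteq X$ and $|X|\ge2$. We can remove at least half of $Z$ from $X$ so that every removed point keeps one of its nearest neighbors in $X$. Indeed, join each point to its nearest neighbor, breaking ties by a fixed order on pairs. The result is a forest. Color it with two colors and remove the larger color class of $Z$.
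\end{remark}

\subsection{Step 2: Surcharges for Crowded Facilities}
Put $p_i=\eps\lambda/M_i$. Call facility $i$ \emph{crowded} if $d(\{j:c_{ij}<p_i\})>BM_i$. Let $\phi_i=p_i$ if $i$ is crowded, and $\phi_i=0$ otherwise. Define
\[
\hc_{ij}=c_{ij}+\phi_i,\qquad\hc(v,X)=\min_{i\in X}(c_{iv}+\phi_i),\qquad\hcost(X)=\sum_jd_j\,\hc(j,X).
\]
The numbers $\hc_{ij}$ are the distances in the metric obtained by moving each facility $i$ to the end of a new pendant edge of length $\phi_i$. Two properties are immediate.

\smallskip
[\textbf{2a}]. $\hc(v,X)\le c_{vv'}+\hc(v',X)$ for all $v,v'\in F\cup D$.

[\textbf{2b}]. $d(\{j:\hc_{ij}<p_i\})\le BM_i$ for all $i\in F$.

\smallskip
Fix an optimal solution of CKM, with centers $O$ and assignment $j\mapsto o(j)$.

\begin{lemma}\label{lem:crowded}
$\sum_jd_j\,\hc_{o(j)j}\le\OPT+12\eps G$.
\end{lemma}
\begin{proof}
The clients of a crowded center $o$ pay a total surcharge of at most $M_op_o=\eps\lambda$. So it suffices to show that $O$ has at most $12m$ crowded centers.

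First consider the crowded $o\in O$ with $c(o,O\setminus\{o\})\ge2p_o$. Their open balls of radius $p_o$ are disjoint. Each ball contains at least $(B-1)M_o$ units of demand that are served by other centers. This demand pays at least $(B-1)M_op_o\ge\lambda$. Hence there are at most $\OPT/\lambda\le m$ such centers.

Let $N$ be the number of the other crowded centers of $O$. By Remark~\ref{rem:half} we can remove at least $N/2$ of them and send the load of each to its nearest neighbor, at cost at most $2p_oM_o=2\eps\lambda$ each. The remaining set $X$ has $|X|\le k-N/2$ and $\cost(X)\le G+2\eps\lambda N$. Lemma~\ref{lem:stable} gives $N/2\le5m+4\eps N$, so $N\le11m$.
\end{proof}

\subsection{Step 3: Choosing Reserve Centers}
A pair $(i,j)\in F\times D$ is \emph{admissible} if $p_i\le\hc_{ij}\le5G/(BM_i)$. The \emph{value} of a pair is
\[
e_{ij}=L_s\,(\hc_{ij}-t_j-2\bar t_s),\qquad\text{where }s=\sigma(j).
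\]
A \emph{star} $(i,J)$ consists of a facility $i$ and a set $J$ of clients such that $d(J)=BM_i$ and $(i,j)$ is admissible for all $j\in J$. Its value is $\max_{j\in J}e_{ij}$. Its cost is $\sum_{j\in J}d_j\hc_{ij}$, which lies between $B\eps\lambda$ and $5G$.

\emph{Selecting} the star means adding $i$ to $U$, setting $J_i:=J$, and, for each $j\in J$, making $i$ the \emph{reserve} of $j$ and setting $b_j:=\hc_{ij}$. Initially $U=\emptyset$ and no client is marked. We run two procedures in turn.

\medskip\noindent\textbf{Procedure 1.} Repeat the following.
\begin{enumerate}
\item Among the stars $(i,J)$ with $i\notin U$ and all clients of $J$ unmarked, find one of least value $e$. If there is none, or if $e\ge\lambda/\eps$, set $\mu:=\lambda/\eps$ and stop.
\item Select this star. Mark each $j\in J$ and record $b^0_j:=\hc_{ij}$.
\item Let $W=\sum_{j\text{ marked}}d_j/L_{\sigma(j)}$. If $eW\ge20G/\eps^2$, set $\mu:=e$ and stop. In this case we call the run \emph{saturated}.
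\end{enumerate}

\noindent\textbf{Procedure 2.} As long as possible, select a star $(i,J)$ with $i\notin U$ in which every $j\in J$ is marked and satisfies
\begin{equation}\label{eq:better}
(1+\eps)\hc_{ij}+\eps^3b^0_j\le b_j.
\end{equation}

At most $|F|$ stars are selected, and each can be found by sorting the clients for every facility. The values selected in Procedure 1 are nondecreasing and at most $\mu$, and $0<\mu\le\lambda/\eps$. After both procedures, every $i\notin U$ has the following properties.

\smallskip
[\textbf{3a}]. The unmarked $j$ with $(i,j)$ admissible and $e_{ij}<\mu$ have total demand less than $BM_i$.

[\textbf{3b}]. The marked $j$ with $(i,j)$ admissible that satisfy \eqref{eq:better} have total demand less than $BM_i$.

\begin{lemma}\label{lem:stars}
(1) $\sum_{j\text{ marked}}d_jb^0_j\le21G/\eps^2$.
(2) Each client lies in at most $\eps^{-3}$ selected stars.
(3) The selected stars have total cost at most $22G/\eps^3$.
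(4) $|U|\le\eps m$.
\end{lemma}
\begin{proof}
(1) Consider the end of an iteration of Procedure 1 that does not stop. Every client marked so far has $b^0_j\le e/L_{\sigma(j)}+t_j+2\bar t_{\sigma(j)}$. So the stars selected so far cost at most $eW+3G<20G/\eps^2+3G$. After the last such iteration, Procedure 1 selects at most one more star, of cost at most $5G$.

(2) Each selection in Procedure 2 that involves $j$ lowers $b_j$ by at least $\eps^3b^0_j$, and $b_j$ stays positive. This happens at most $\eps^{-3}-1$ times.

(3) Each such selection also divides $b_j$ by at least $1+\eps$. So $j$ contributes at most $(1+1/\eps)d_jb^0_j$ to the total cost. Now use (1).

(4) Every star costs at least $B\eps\lambda=22\lambda/\eps^4$. Now use (3).
\end{proof}

\subsection{Step 4: Solving an Uncapacitated Instance}
We first show that giving up the facilities in $U$ costs little.

\begin{lemma}\label{lem:avoid}
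The set $X=O\setminus U$ is nonempty, and $\hcost(X)\le\OPT+13\eps G$.
\end{lemma}
\begin{proof}
If $O\subseteq U$, Lemma~\ref{lem:stars}(2) would give $B\sum_{u\in U}M_u\le\eps^{-3}d(D)\le\eps^{-3}\sum_{u\in U}M_u$, which is false. So $X\ne\emptyset$.

Let $Q=\sum_{u\in U}M_u\,\hc(u,X)$. If $o(j)\notin U$, then $\hc(j,X)\le\hc_{o(j)j}$. If $o(j)\in U$, then $\hc(j,X)\le\hc_{o(j)j}+\hc(o(j),X)$ by \textbf{2a}. The optimal solution respects the capacities, so Lemma~\ref{lem:crowded} gives
\[
\hcost(X)\le\OPT+12\eps G+Q\le2G+Q.
\]
Next, $\hc(u,X)\le\hc_{uj}+\hc(j,X)$ for $u\in U$ and $j\in J_u$. Multiply by $d_j$ and sum over all such pairs. By Lemma~\ref{lem:stars}(2) and (3),
\[
BQ\le22\eps^{-3}G+\eps^{-3}\,\hcost(X)\le\eps^{-3}(24G+Q).
\]
As $B=22\eps^{-5}$, we get $Q\le\eps G$.
\end{proof}

Giving up a few more centers also costs little. The argument follows the bi-point rounding of Jain and Vazirani \cite{JV}.

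\begin{lemma}\label{lem:drop}
Let $X\subseteq F$ with $1\le|X|\le k$, and let $q$ be an integer with $0\le q\le m/2$. There is a nonempty $X'\subseteq X$ with $|X'|\le k-q$ and $\hcost(X')\le\hcost(X)+8q\lambda$.
\end{lemma}
\begin{proof}
We may assume $|X|>k-q$. Then $q\ge1$ and $m\ge2$, so $a=\lceil m/2\rceil$ satisfies $q\le a\le m$. By \textbf{1a} and Remark~\ref{rem:half}, we can discard $a$ entries of the list, each of which is either a padding zero or a site with $L_sn_s\le\lambda$ that keeps a nearest neighbor. This leaves a nonempty $T'\subseteq T$ with $|T'|\le k-a$ and $\cost(T')\le G+a\lambda\le2G$.

For each $s\in T'$ choose a point of $X$ that attains $\hc(s,X)$, and let $X_0$ be the set of chosen points. Applying \textbf{2a} twice gives $\hc(j,X_0)\le\hc(j,X)+2c(j,T')$. Delete from $X$ a uniformly random subset of $X\setminus X_0$ of size $|X|-k+q$. A given point is deleted with probability at most
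\[
\frac{|X|-k+q}{|X|-k+a}\le\frac qa.
\]
A client whose facility is deleted can use $X_0$. So the expected increase is at most $\frac qa\cdot2\,\cost(T')\le8q\lambda$.
\end{proof}

Put $q=|U|+\lfloor5\eps m\rfloor\le6\eps m$. Run the $\rho$-approximation algorithm with facilities $F\setminus U$, the original clients, distances $\hc$ and at most $k-q$ centers. Let $S$ be its output and let $A=\hcost(S)$. By Lemmas~\ref{lem:avoid} and~\ref{lem:drop}, this instance is feasible and
\begin{equation}\label{eq:A}
A\le\rho\,(\OPT+61\eps G)\le5G.
\end{equation}

\subsection{Step 5: Bounding the Loads}
Let $R$ be the set of sites $s$ with $L_s(\hc(s,S)-2\bar t_s)\ge\mu$, and open $S\cup U\cup R$. For each client $j$, let $i(j)\in S$ attain $\hc(j,S)$. Define an assignment $\tau$ by the first rule that applies.
\begin{enumerate}
\item If $\sigma(j)\in R$, assign $j$ to $\sigma(j)$.
\item If $j$ is marked and \eqref{eq:better} fails for $i=i(j)$, assign $j$ to its reserve.
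\item Otherwise assign $j$ to $i(j)$.
\end{enumerate}

\begin{lemma}\label{lem:loads}
(1) $\mu|R|\le A$, and $\tau$ costs at most $(1+\eps)A-\mu|R|+21\eps G\le6G$.

(2) The load of a center $i$ is at most $(B+2)M_i$ if $i\in U$, and at most $(4B+2)M_i$ otherwise.
\end{lemma}
\begin{proof}
(1) For $s\in R$, property \textbf{2a} gives
\[
\sum_{j\in\sigma^{-1}(s)}d_j\bigl(\hc(j,S)-t_j\bigr)\ge L_s\bigl(\hc(s,S)-2\bar t_s\bigr)\ge\mu.
\]
So $\mu|R|\le A$, and rule 1 saves at least $\mu|R|$. Under rule 2, client $j$ pays at most $b_j<(1+\eps)\hc(j,S)+\eps^3b^0_j$ per unit. Under rule 3 it pays at most $\hc(j,S)$. The claim follows from Lemma~\ref{lem:stars}(1) and \eqref{eq:A}.

(2) Rule 1 sends at most $2M_i$ to any center $i$. Rule 2 uses only centers $i\in U$, and sends only clients of $J_i$ to $i$. Rule 3 uses only centers of $S$, which is disjoint from $U$.

Let rule 3 send $j$ to $i$, and let $s=\sigma(j)$. Since $\hc_{ij}\le\hc(s,S)+t_j$ and $s\notin R$, we have $e_{ij}<\mu$. The clients that rule 3 sends to $i$ fall into four classes, each of demand at most $BM_i$:
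\begin{itemize}
\item those with $\hc_{ij}<p_i$, by \textbf{2b};
\item those with $\hc_{ij}>5G/(BM_i)$, by \eqref{eq:A};
\item the unmarked ones with $(i,j)$ admissible, by \textbf{3a};
\item the marked ones with $(i,j)$ admissible, by \textbf{3b}, since rule 2 did not apply.\qedhere
\end{itemize}
\end{proof}

At most $k-\lfloor5\eps m\rfloor+|R|$ centers are now open. If the run is not saturated, then $\mu=\lambda/\eps$ and $|R|\le5G/\mu=5\eps m$. In that case at most $k$ centers are open and we stop.

\subsection{Step 6: Returning to $k$ Centers}
Suppose that the run is saturated. We will close $|R|$ centers. Put $\theta=\eps^2\mu$, so that $\theta\le\eps\lambda$ and $W\ge20G/\theta$. For a site $s$ let
\[
E_s=\sum_{j:\ \sigma(j)=s\text{ or }\tau(j)\in V_s}d_j\,(t_j+c_{\tau(j)j}),
\]
and let $\pi(s)$ be an open center nearest to $s$. Call $s$ \emph{good} if it is separated, $E_s\le\theta$, and $V_s\cap U=\emptyset$.

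For a good site $s$ and a center $u$ selected in Procedure 1, define
\[
z_{su}=\frac1{L_s}\,d\bigl(\{j\in J_u:\ \sigma(j)=s,\ t_j\le\theta/L_s\}\bigr).
\]
The stars of Procedure 1 are disjoint, so $\sum_uz_{su}\le1$. Also $\sum_sL_sz_{su}\le BM_u$.

\begin{lemma}\label{lem:good}
(1) The centers $\pi(s)$ of the good sites are distinct and lie outside $U$. The load of $\pi(s)$ is at most $(1+2\eps)L_s$.

(2) If $z_{su}>0$, then $L_s\le BM_u$, and moving the whole load of $\pi(s)$ to $u$ adds at most $(1+3\eps)\mu$ to the cost.

(3) $\sum_{s,u}z_{su}\ge2|R|$.
\end{lemma}
\begin{proof}
(1) Averaging $c_{s\pi(s)}\le t_j+c_{\tau(j)j}$ over $\sigma^{-1}(s)$ gives $c_{s\pi(s)}\le\theta/L_s<\lambda/(2L_s)\le n_s/2$. So $\pi(s)\in V_s$, which proves the first sentence. A client with $\tau(j)=\pi(s)$ and $\sigma(j)\ne s$ has
$t_j+c_{\tau(j)j}\ge c_{\sigma(j)\pi(s)}\ge n_s/2\ge\lambda/(2L_s)$.
Such clients are counted in $E_s$, so their demand is at most $2\theta L_s/\lambda\le2\eps L_s$.

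(2) Take a client $j$ counted in $z_{su}$. From $e_{uj}\le\mu$ and $t_j,\bar t_s\le\theta/L_s$ we get $\hc_{uj}\le(\mu+3\theta)/L_s$. Admissibility gives $\eps\lambda/M_u\le\hc_{uj}\le2\mu/L_s$. Since $\mu\le\lambda/\eps$, it follows that $L_s\le2M_u/\eps^2\le BM_u$. Moreover,
$c_{\pi(s)u}\le c_{\pi(s)s}+t_j+c_{uj}\le(\mu+5\theta)/L_s$.
By (1), the move costs at most $(1+2\eps)(1+5\eps^2)\mu\le(1+3\eps)\mu$.

(3) The clients of one site contribute at most $1$ to $W$. At most $m\le G/\theta$ sites are not separated. At most $|U|\le G/\theta$ of the balls $V_s$ meet $U$. Every client appears in at most two of the sums $E_s$, so $\sum_sE_s\le2(G+6G)$, and at most $14G/\theta$ sites have $E_s>\theta$. Finally, the clients with $t_j>\theta/L_{\sigma(j)}$ contribute at most $\sum_jd_jt_j/\theta\le G/\theta$ to $W$. Therefore
\[
\sum_{s,u}z_{su}\ge W-17G/\theta\ge3G/\theta\ge10G/\mu\ge2|R|.\qedhere
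\]
\end{proof}

\noindent\textbf{Procedure 3.} Scan the good sites in nondecreasing order of $L_s$. Give $s$ to a center $u$ with $z_{su}>0$ such that the sites $s'$ already given to $u$ have $\sum L_{s'}<BM_u$. If there is no such center, reject $s$. After the scan, choose $|R|$ sites that were not rejected. For each chosen $s$, close $\pi(s)$ and move its load to the center that received $s$.

\begin{lemma}\label{lem:close}
At least $|R|$ good sites are not rejected. After Procedure 3, at most $k$ centers are open, every center $i$ has load at most $(4B+2)M_i$, and the cost has grown by at most $(1+3\eps)\mu|R|$.
\end{lemma}
\begin{proof}
Let $a_u$ be the number of sites given to $u$. Suppose that $s$ is rejected and $z_{su}>0$. Then all $a_u$ sites of $u$ were scanned before $s$, and their loads sum to at least $BM_u$. Hence $L_s\ge BM_u/a_u$. Together with $\sum_sL_sz_{su}\le BM_u$, this gives $\sum_{s\text{ rejected}}z_{su}\le a_u$. Each site that is not rejected contributes at most $1$ to $\sum_{s,u}z_{su}$. So $\sum_{s,u}z_{su}\le2\sum_ua_u$, and Lemma~\ref{lem:good}(3) gives $\sum_ua_u\ge|R|$.

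By Lemma~\ref{lem:good}(1), we close $|R|$ distinct centers, none of them in $U$. So at most $k$ remain. By Lemma~\ref{lem:good}(2), the cost grows as claimed, and the sites given to $u$ have $\sum L_s\le2BM_u$. Thus the load of $u\in U$ grows by at most $2(1+2\eps)BM_u\le3BM_u$. No other load grows. Now use Lemma~\ref{lem:loads}(2).
\end{proof}

\section{Analysis}
Lemmas~\ref{lem:start} and~\ref{lem:greedy} together give our first theorem.

\begin{theorem}\label{thm:two}
For every integer $\beta\ge2$, the hard uniform capacitated $k$-median problem has a polynomial-time algorithm with ratio $2\rho+1+2\ln\frac\beta{\beta-1}$ and violation $\beta$.
\end{theorem}

\begin{remark}
With soft capacities, where a facility may be opened several times, the ratio improves to $\rho+2\ln\frac\beta{\beta-1}$, in time polynomial in the input size and $k$. In Step 1 of Section~\ref{sec:two}, serve the demand moved to each point of $S$ by full copies of that point and at most one further copy. Then $|Y_0|\le k+h$ and $f(Y_0)\le\rho\,\OPT$. Step 2 treats the copies as distinct facilities.
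\end{remark}

For a value of $G$ satisfying \eqref{eq:G}, the algorithm of Section~\ref{sec:opt} opens at most $k$ centers and has violation $4B+2$. By Lemmas~\ref{lem:loads} and~\ref{lem:close} and by \eqref{eq:A}, its cost is at most
\[
(1+\eps)A+3\eps\mu|R|+21\eps G\le A+41\eps G\le\rho\,\OPT+285\eps G.
\]
Since $G=O(\OPT)$, dividing $\eps$ by an absolute constant proves our second theorem.

\begin{theorem}\label{thm:opt}
Suppose that the capacities are uniform or the demands are unit. For every fixed $\eps\in(0,1)$, the hard capacitated $k$-median problem has a polynomial-time algorithm with ratio $\rho+\eps$ and violation $O(\eps^{-5})$.
\end{theorem}

\begin{corollary}\label{cor}
For unit demands, ratio $5.86$ is achievable with violation $2$ for uniform capacities, and ratio $1+\frac2e+\eps$ is achievable with violation $O(\eps^{-5})$ for arbitrary capacities. Unless $\mathrm P=\mathrm{NP}$, no constant ratio below $1+\frac2e$ is achievable with any violation, even for uniform capacities.
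\end{corollary}
\begin{proof}
Use the algorithm of \cite{OpenAI} in Theorems~\ref{thm:two} and~\ref{thm:opt}, and note that $3+\frac4e+2\ln2<5.858$. For the lower bound, the capacity $M=|D|$ turns CKM into the uncapacitated problem, whatever the violation.
\end{proof}

\newpage
{\large\bf APPENDIX}
\appendix
\section{Rounding the LP-relaxation with Violation 2}
We use the clustering of \cite{CGTS,Li14}, and we pair clusters in the spirit of Charikar and Li \cite{CL}.

\begin{theorem}\label{thm:lp}
For uniform capacities, a solution with at most $k$ centers, violation $2$ and cost at most $41\,C_{LP}$ can be found in polynomial time.
\end{theorem}
\begin{proof}
\emph{Clustering.} Let $(x,y)$ be an optimal LP solution and let $C_j=\sum_ic_{ij}x_{ij}$. Scan the clients in nondecreasing order of $C_j$, and make $j$ a \emph{core} unless an earlier core lies within distance $4C_j$. Every $j$ then has a core $l_j$ with $c_{jl_j}\le4C_j$ and $C_{l_j}\le C_j$. Distinct cores satisfy $c_{ll'}>4\max\{C_l,C_{l'}\}$.

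Put each facility into the cluster of its nearest core. Let $Z_l$ be the sum of the $y_i$ in the cluster of $l$, and let $\Lambda_l\le MZ_l$ be the total LP load of that cluster. The cluster contains all facilities within distance $2C_l$ of $l$, so $Z_l\ge\frac12$ by Markov's inequality. If $i$ is in the cluster of $l$, then $c_{il}\le c_{il_j}\le c_{ij}+4C_j$ for every $j$. So moving the LP loads from the facilities to their cores costs at most $5C_{LP}$.

Call $l$ \emph{small} if $Z_l<1$. Let $\nu_l$ be the distance from $l$ to the nearest other core, which exists when $l$ is small. For $i$ in the cluster of a small core $l$, and for every $j$, we claim that $(1-Z_l)\nu_l\le c_{ij}+4C_j$. If $l_j\ne l$, this follows from $\nu_l\le2c_{il_j}$ and $1-Z_l\le\frac12$. If $l_j=l$, note that a fraction at least $1-Z_l$ of client $l$ is served outside its cluster, at distance at least $\nu_l/2$. So $(1-Z_l)\nu_l\le2C_l\le2C_j$. Multiplying the claim by $d_jx_{ij}$ and summing gives
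\begin{equation}\label{eq:small}
\sum_{l\text{ small}}(1-Z_l)\Lambda_l\nu_l\le5C_{LP}.
\end{equation}

\emph{Grouping.} We partition the cores into groups. Each group has an \emph{anchor} $\{a,a'\}$, which is either a pair of small cores or a single core $a=a'$ that is not small. For a member $l$ of the group put
\[
\delta(l)=\min\{c_{la},c_{la'}\}+\tfrac12c_{aa'}.
\]
Any two members satisfy $c_{ll'}\le\delta(l)+\delta(l')$. We will ensure that $\delta(l)\le\frac32\nu_l$ for all small $l$.

Initially every core that is not small is an anchor. Scan the small cores in nondecreasing order of $\nu_l$, skipping those already in a group. Let $l'$ be a nearest other core to the current core $l$.
\begin{enumerate}
\item If $l'$ belongs to an anchor, $l$ joins its group. Anchors formed so far have diameter at most $\nu_l$, so $\delta(l)\le\frac32\nu_l$.
\item Otherwise, if $\nu_{l'}\ge\nu_l/3$, make $\{l,l'\}$ the anchor of a new group, removing $l'$ from its old group if it has one. Then $\delta(l)=\delta(l')=\nu_l/2\le\frac32\nu_{l'}$.
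\item Otherwise $l'$ is already in a group, and $l$ joins that group. Then $\delta(l)\le\nu_l+\frac32\nu_{l'}\le\frac32\nu_l$.
\end{enumerate}

\emph{Rounding.} Order each group by nondecreasing $\delta$, with the anchor first, and concatenate the groups. In this order, lay out consecutive half-open intervals of lengths $Z_l$, starting at $0$. Choose $\xi\in[0,1)$ uniformly at random. Place one temporary center of capacity $2M$ at $l$ for each point of $\xi+\mathbb Z$ in the interval of $l$. There are at most $k$ temporary centers. Only a small core can receive none, and it does so with probability $1-Z_l$.

A run of consecutive intervals of total length $P\ge1$ receives at least $\lfloor P\rfloor\ge P/2$ temporary centers, which suffices for the whole load of the run. A small core with a temporary center also has room for its own load. So every core with a temporary center can serve its own load, and we let it do so.

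Process the other cores $l$ in order. Consider the shortest prefix of the group of $l$ that contains both $l$ and the anchor. Its length is at least $1$, and so far its centers carry only load from cores of this prefix. So they have room for $\Lambda_l$. They all lie within distance $2\delta(l)\le3\nu_l$ of $l$. By \eqref{eq:small}, these moves have expected cost at most $15C_{LP}$. There are only polynomially many outcomes, so we can take the cheapest.

\emph{Choosing distinct facilities.} We have moved the LP loads from $F$ to the temporary centers at cost at most $20C_{LP}$. The reverse flow is feasible when every facility has capacity $2M$. Lemma~\ref{lem:vertex}, with $b=2M$ and $q=1$, gives a flow from the temporary centers to $F$ that is no more expensive and uses at most $k$ facilities. We open these facilities. The composed assignment costs at most $(1+20+20)\,C_{LP}$.
\end{proof}

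\end{document}
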